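# Voros Coefficients for Rigid Differential Equations and Eynard–Orantin's Topological Recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rational spectral curves without nodes, of any degree, with regular or irregular singular points. We show that the topological recursion quantizes such a curve into a differential equation without apparent singular points, whose Voros coefficients are differences of the free energy. The free energy is a finite integer combination of free energies of Weber curves. This gives explicit formulas in terms of Bernoulli numbers and polynomials. In the Fuchsian case the integers are read off from a Kac–Moody root system.

## 1. Introduction

Voros coefficients are regularized integrals of the logarithmic derivative of a WKB solution between singular points. They govern connection problems in exact WKB analysis. The topological recursion [EO] attaches correlation functions $W_{g,n}$ and free energies $F_g$ to a spectral curve.

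Iwaki, Koike and Takei [IKT1] linked the two subjects. They quantized rational curves of degree two without nodes, and expressed the Voros coefficient of the Weber equation as a difference of the free energy $F^{\rm W}=\sum_g\hbar^{2g-2}F^{\rm W}_g$. From this they recovered
$$F^{\rm W}_0=\tfrac12\lambda^2\log\lambda-\tfrac34\lambda^2,\qquad F^{\rm W}_1=-\tfrac1{12}\log\lambda,\qquad F^{\rm W}_g=\frac{B_{2g}}{2g(2g-2)}\lambda^{2-2g}\quad(g\ge2).\tag{1.1}$$

Similar formulas were then found for the confluent family of the Gauss equation [IKT2] and for two curves of degree three [T]. Hock [H] obtained a residue formula for $F_g$ when $y$ is unramified, and evaluated it for several families; see also [CG]. Iwaki and Kidwai [IK] conjectured that $F_g$ is a sum of Weber terms, weighted by BPS indices, whenever the BPS structure is uncoupled. In higher degree, quantum curves are known for admissible curves [BE], and for more general curves if apparent singular points are allowed [EGMO].

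These results raise the following question.

> Is there one theorem, valid in every degree, behind these examples?

We prove such a theorem for rational curves without nodes, which we call *rigid* (Definition 2.1). Let $d=\deg x$, let $S$ be the set of singular points, and put $P=x^{-1}(S)$. The curve moves in a family parametrized by the residues $t_p$ of $y\,dx$ at $p\in P$. Points of one fibre with the same polar part form a *block*. Let $T$ be the space of residue vectors that are constant on blocks, and let $\Gamma$ be the lattice of linear forms on $T$ generated by the $t_p$. The wave function $\psi$ depends on weights $\nu\in\mathbb C^P$ with $\sum\nu_p=1$. We write $e_p$ for the unit vectors of $\mathbb C^P$, and $[\,\cdot\,]_+$ for the part with positive powers of $\hbar$.

**Theorem 1.1.** *Let the spectral curve be rigid, and let $\nu$ be constant on blocks.*

(i) *$\psi$ is a WKB solution of a monic equation of order $d$ whose classical limit is the curve. The coefficients are rational in $(x,\hbar)$ and have no poles in $x$ outside $S$.*

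(ii) *The Voros coefficient from $q\in P$ to $p\in P$ is*
$$V_{q,p}=\Big[F\big(t+\hbar(e_p-\nu);\hbar\big)-F\big(t+\hbar(e_q-\nu);\hbar\big)\Big]_+ .$$

(iii) *There is a unique finitely supported function $\Omega:(\Gamma\setminus0)/\pm\to\mathbb Z$ such that, on $T$,*
$$F_g(t)=\sum_\gamma\Omega(\gamma)\,F^{\rm W}_g(\gamma(t))\qquad(g\ge0).$$
*Here $F_0$ is taken modulo quadratic polynomials and $F_1$ modulo constants. No $\gamma$ in the support vanishes at the given curve.*

(iv) *Suppose that $\{p\}$ and $\{q\}$ are blocks. Choose the sign of each $\gamma$ so that $k_\gamma=\gamma(e_p-e_q)\ge0$. Then*
$$V_{q,p}=\sum_\gamma\Omega(\gamma)\sum_{m\ge1}\frac{1}{m(m+1)}\Big(\frac{\hbar}{\gamma(t)}\Big)^m\ \sum_{j=0}^{k_\gamma-1}B_{m+1}\big(\gamma(\nu-e_q)-j\big).$$

The integers $\Omega(\gamma)$ come from a finite algorithm, formula (4.4). For Fuchsian curves they have a closed form (Theorem 4.3). Theorem 4.4 adds turning points of simple-pole type, so that all the curves of [IKT2] are covered. The absence of nodes is needed (Remark 3.4).

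Part (ii) follows by the argument of [IKT1]. The main point is (iii). We reduce the curve to one of degree one by a classical version of the algorithm of Katz [K] and Arinkin [Ar], and follow the free energy through each step. For this we use the $x$–$y$ swap of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin [A1, A2, A3]. We also use a local form of Hock's residue formula [H], which we evaluate in closed form.

Related ideas appear elsewhere. Middle convolution was applied to Voros coefficients in [IKo]. Laplace transforms were applied to quantum curves in [W, HS]. The relation between rigidity and the geometry of spectral curves is studied in [Hi, R].

Part (iii) has the shape conjectured in [IK], but we do not prove that $\Omega$ counts spectral networks. Nor do we treat ramification points corresponding to general Jordan blocks.

Section 2 fixes the setting and recalls the results we use. Section 3 proves (i), and Section 4 proves (ii)–(iv). The reduction algorithm is in Appendix A.

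## 2. Voros coefficients and topological recursion

### 2.1. Rigid spectral curves

Let $x(z),y(z)$ be rational functions on $\Sigma=\mathbb P^1$, with $d=\deg x\ge1$, and put $\omega=y\,dx$. Fix a finite set $S\subset\mathbb P^1$ containing $\infty$ and the images of the poles of $\omega$. At $a\in\mathbb P^1$ we use the coordinate $\xi=x-a$, or $\xi=1/x$ if $a=\infty$.

Let $p\in P=x^{-1}(S)$ have ramification index $r_p$. Choose $w$ with $w^{r_p}=\xi$, and write
$$\omega=\theta_p+v\,dw,\qquad\theta_p\in\mathbb C[w^{-1}]\,dw/w,\quad v\text{ holomorphic}.\tag{2.1}$$
We call $\theta_p$ *primitive* if no $r_p$-th root of unity $\zeta\neq1$ fixes it under $w\mapsto\zeta w$. A *block* is a maximal set of points of one fibre that have the same $r_p$ and, for suitable choices of $w$, the same $\theta_p$. We fix such choices. A block $b$ has a cardinality $m_b$, an index $r_b$ and a residue $t_b$.

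**Definition 2.1.** The curve is *rigid* if the following hold.

- (R1) The zeros of $dx$ outside $P$ are simple, and $dy\ne0$ there. They form the set $R$ of *turning points*.
- (R2) Every $\theta_p$ is primitive.
- (R3) The map $(x,y)$ is injective on $\Sigma\setminus P$, and the values $v(p)$ are distinct within each block.

For $d=2$, condition (R3) is the assumption (AQ2) of [IKT1].

On the sheets $j=1,\dots,d$ over $a$, write $\omega=(\Theta_j+\text{positive powers of }\xi)\,d\xi/\xi$, with $\Theta_j$ a Puiseux polynomial in $\xi^{-1}$. Let $r_j$ be the index of sheet $j$, and normalize $\operatorname{val}\xi=1$. Put
$$c_{ij}=\begin{cases}1-\operatorname{val}(\Theta_i-\Theta_j)&(\Theta_i\ne\Theta_j),\\ 1-1/r_i&(\Theta_i=\Theta_j).\end{cases}\tag{2.2}$$
By Lemma A.1, a rigid curve satisfies $\sum_a\sum_{i,j}c_{ij}=2d^2-2$. This is the counterpart of Katz's condition that the index of rigidity equal two (cf. [Hi]).

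### 2.2. Correlation functions and free energy

Put $W_{0,1}=\omega$ and $W_{0,2}=B=dz_1dz_2/(z_1-z_2)^2$. With $\bar z$ the local conjugate of $z$, the recursion is
$$W_{g,n+1}(z_0,z_I)=\sum_{o\in R}\operatorname*{Res}_{z=o}\frac{\int_{\bar z}^zB(z_0,\cdot)}{2(y(z)-y(\bar z))dx(z)}\Big[W_{g-1,n+2}(z,\bar z,z_I)+{\sum}'\,W_{g_1,|I_1|+1}(z,z_{I_1})W_{g_2,|I_2|+1}(\bar z,z_{I_2})\Big].\tag{2.3}$$
The inner sum runs over $g_1+g_2=g$ and $I_1\sqcup I_2=I$, and omits the terms containing $W_{0,1}$. The *stable* $W_{g,n}$, those with $2g-2+n>0$, are symmetric. Their poles lie in $R$ and have no residues. For $g\ge2$,
$$F_g=\frac1{2-2g}\sum_{o\in R}\operatorname*{Res}_o\Phi\,W_{g,1},\qquad d\Phi=\omega .$$

### 2.3. Variational formulas

Let $\widetilde T=\{t\in\mathbb C^P:\sum t_p=0\}\supset T$, and let $t^0$ be the residue vector of the given curve. For $s\in\widetilde T$ put
$$\int_s=\sum_p s_p\int^p,\qquad\varpi_s=\int_sB=\sum_p s_p\frac{dz}{z-p}.$$

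**Lemma 2.2.** *The curve lies in a holomorphic family, parametrized by $t\in\widetilde T$ near $t^0$, in which $S$ and the $r_p$ are fixed and only the residues of the $\theta_p$ vary. At fixed $x$ we have $\partial_s\omega=\varpi_s$. The members with $t\in T$ are rigid.*

*Proof.* Move the critical values $u_i$ of the turning points independently, by regluing discs. On each resulting cover let $\omega$ be the form with the prescribed polar parts. In the coordinate $\zeta=\sqrt{x-u_i}$ write $\omega=(h^i_0+h^i_1\zeta+h_2^i\zeta^2+\cdots)d\zeta$. We must solve $h_0^i=0$ for all $i$.

At a solution, the derivative $\partial_{u_j}\omega$ at fixed $x$ has no poles, so it vanishes. This gives $\partial_{u_j}h^i_0=\delta_{ij}h^i_2/2$, and $h_2^i\ne0$ by (R1). The implicit function theorem yields the family. The form $\partial_s\omega$ has the same polar parts as $\varpi_s$, so the two are equal. The $c_{ij}$ are constant for $t\in T$, so the last claim follows from Lemma A.1. ∎

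The variational formula [EO, Theorem 5.1] gives, at fixed $x$,
$$\partial_sW_{g,n}=\int_sW_{g,n+1},\qquad\partial_s^nF_g=\int_s\!\cdots\!\int_sW_{g,n}\quad(2g-2+n>0).\tag{2.4}$$
Ramification over $S$ does not affect its proof, since those branch points do not move. We use (2.4) to define $F_1$ up to a constant and $F_0$ up to a quadratic polynomial, and put $F=\sum\hbar^{2g-2}F_g$.

The recursion gives $W_{0,3}=-\sum_o\operatorname{Res}_o B(z,z_1)B(z,z_2)B(z,z_3)/(dx\,dy)$. Together with the residue theorem, this yields
$$\partial_s^3F_0=-\sum_{o\in R}\operatorname*{Res}_o\frac{\varpi_s^3}{dx\,dy},\qquad\partial_sF_1=\sum_{o\in R}\operatorname*{Res}_o\Lambda\,W_{1,1},\quad d\Lambda=\varpi_s.\tag{2.5}$$

### 2.4. WKB series and Voros coefficients

Choose $z$ so that $z=\infty$ is not in $P\cup R$, and let $D=[z]-\sum\nu_p[p]$. Define $\psi$ by $d\log\psi=\sigma^\nu=\sum_{m\ge-1}\hbar^m\sigma_m$, where $\sigma_{-1}=\omega$ and
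$$\sigma_0=-\tfrac12\,d\log x'(z)-\sum_p\frac{\nu_p\,dz}{z-p},\qquad\sigma_m=\sum_{2g-2+n=m}\frac1{n!}\,d\!\int_D\!\cdots\!\int_DW_{g,n}\quad(m\ge1).$$
The form $\sigma_0$ differs from $\int_D\big(B-\frac{dx_1dx_2}{(x_1-x_2)^2}\big)$ by $\sum_{x(p)\ne\infty}\nu_p\,d\log(x-x(p))$. So $\psi$ is the wave function of [BE, IKT1] up to an elementary function of $x$. By (2.4) and Taylor's formula, at fixed $x$,
$$\sigma^\nu(t)=\sigma^{\nu'}\big(t+\hbar(\nu'-\nu)\big).\tag{2.6}$$
The Voros coefficient is $V_{q,p}=\sum_{m\ge1}\hbar^m\int_q^p\sigma_m$.

### 2.5. The $x$–$y$ swap

A *system* on an open set $U\subset\Sigma$ is a family of symmetric meromorphic multidifferentials $W_{g,n}$, with $W_{0,2}=B$, whose stable members have no poles on the diagonals. Let $x,y$ be meromorphic on $U$. Put $\widetilde W_{0,2}=B-dx_1dx_2/(x_1-x_2)^2$, $\widetilde W_{0,1}=y\,dx$, and $\widetilde W_{g,n}=W_{g,n}$ otherwise. Define
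$$\mathcal T=\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\int_{x-u\hbar/2}^{x+u\hbar/2}\!\!\cdots\!\int_{x-u\hbar/2}^{x+u\hbar/2}\widetilde W_{g,n}-uy,\qquad X_{g,k}=[\hbar^{2g}u^{k+1}]\,e^{\mathcal T}dx,$$
$$A_g=\sum_{k\ge1}(-\partial_y)^{k-1}\frac{X_{g,k}}{dy},\qquad C_g=\sum_{k\ge2}(-\partial_y)^{k-2}\frac{X_{g,k}}{dy}.$$
Thus $A_g\,dy=X_{g,1}-dC_g$.

We say that $W$ *satisfies the recursion* at a turning point $o$ if its principal parts at $o$ are those prescribed by (2.3). In that case the linear and quadratic loop equations give, for $g\ge1$ and holomorphic $\phi$,
$$\operatorname*{Res}_o\phi(x)W_{g,1}=0,\qquad\operatorname*{Res}_o\phi(x)\big(yW_{g,1}+X_{g,1}\big)=0.\tag{2.7}$$

A point has *type* $(\rho,\rho')$ if $dx\sim z^{\rho-1}dz$ and $dy\sim z^{\rho'-1}dz$ in a local coordinate $z$ there.

**Theorem 2.3** ([A1, A2, A3]). *Every system $W$ has a dual system $W^\vee$. Each $W^\vee_{g,n}$ is a universal finite expression in the $W_{g',n'}$ and their derivatives, with only $dx$ and $dy$ in the denominators. Exchanging $x$ and $y$ inverts the construction. Moreover:*

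(a) *$W_{g,1}+W^\vee_{g,1}=dA_g$ for $g\ge1$.*

(b) *At a point of type $(1,1)$, or with $\rho+\rho'\le0$, the system $W$ is holomorphic if and only if $W^\vee$ is.*

(c) *At a point of type $(2,1)$, the system $W$ satisfies the recursion if and only if $W^\vee$ is holomorphic.*

(d) *Let $W$ come from (2.3) on $\mathbb P^1$, and put*
$$K=\frac{\sqrt{dz_1dz_2}}{z_1-z_2}\exp\sum_{\rm stable}\frac{\hbar^{2g-2+n}}{n!}\int_{z_2}^{z_1}\!\!\cdots\!\int_{z_2}^{z_1}W_{g,n}.$$
*Then $K$ is obtained from $K^\vee$ by a formal Gaussian integral in each variable. In the first variable the phase is $x(z_1)(y(\chi)-y(z_1))-\int_{z_1}^\chi x\,dy$, expanded at $\chi=z_1$.*

Parts (b) and (c) are local. They are [A2, Lemmas 3.4 and 3.5], together with the comparison with (2.3) given there. Part (d) is the transformation formula for the Baker–Akhiezer kernel in [A3], where $y$ has the opposite sign.

## 3. Quantization of rigid spectral curves

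### 3.1. Quantum curves

Let $\psi_1,\dots,\psi_d$ be the branches of $\psi$, and let $H(x,y)=\prod_j(y-y_j(x))$. There is a unique operator
$$\hat H=(\hbar\partial_x)^d+\sum_{k<d}Q_k(x,\hbar)(\hbar\partial_x)^k$$
that annihilates all the $\psi_j$. Cramer's rule shows that $Q_k\in\mathbb C(x)[[\hbar]]$ and that the classical limit is $H$.

**Theorem 3.1.** *Let the curve be rigid and let $\nu$ be constant on blocks. Then the $Q_k$ are rational in $(x,\hbar)$, with no poles in $x$ outside $S$.*

### 3.2. Preparations for the proof

The first lemma deals with turning points.

**Lemma 3.2.** *Near $o\in R$, both branches of $\psi$ satisfy one equation $(\hbar\partial_x)^2\psi=\mathsf a\,\hbar\partial_x\psi+\mathsf b\,\psi$, with $\mathsf a,\mathsf b\in\mathcal O_{x(o)}[[\hbar]]$.*

*Proof.* The two branches determine $\mathsf a$ and $\mathsf b$ as series with meromorphic coefficients. We must exclude poles at $x(o)$.

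First take $D=[z]-[z_0]$, with $z_0\ne o$ near $o$. By Theorem 2.3 (c) and (d), up to a constant factor,
$$\psi=I[f]:=\int f\,\exp\frac1\hbar\Big(xy(\chi)-\int^\chi x\,dy\Big)\,dy(\chi).$$
Here $f$ is a series in $\hbar$, holomorphic at $\chi=o$, whose leading term does not vanish there. For any $f$ holomorphic in $(x,\chi)$ we have
$$\hbar\partial_xI[f]=I[yf+\hbar\partial_xf],\qquad I[(x-x(\chi))f+\hbar\partial_yf]=0 .$$
Divide by $x-x(\chi)$ in the sense of Weierstrass, order by order in $\hbar$. This shows that every $I[f]$ is a combination of $I[1]$ and $I[y]$ over $\mathcal O_{x(o)}[[\hbar]]$. For our $f$, the pair $f,yf$ is, modulo $\hbar$, a basis of $\mathcal O_{\Sigma,o}$ over $\mathcal O_{x(o)}$. Hence $\psi$ and $\hbar\partial_x\psi$ generate the same module, and the claim holds for this $D$.

The Laurent coefficients of $\mathsf a$ and $\mathsf b$ are holomorphic in $z_0\in\Sigma\setminus R$. So the claim holds for $z_0=p\in P$, that is, for $\nu=e_p$. This argument applies to every $t\in\widetilde T$ near $t^0$, so $\mathsf a$ and $\mathsf b$ are jointly holomorphic in $(x,t)$. Formula (2.6) now gives the claim for all $\nu$. ∎

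Next fix $a\in S$, and put $\vartheta=\hbar\xi\partial_\xi$ and $\Bbbk=\mathbb C((\hbar))$. On sheet $j$, passing through $p$, let
$$E_j=\exp\Big(\frac1\hbar\int\theta_p\Big)\,w^{-\nu_p}\,(dw/dx)^{1/2}.$$
Then $\psi_j$ is $E_j$ times a unit of $\Bbbk[[w]]$. Sheets with equal $\Theta_j$ have the same $E_j$ and the same $w$, because $\nu$ is constant on blocks. Let $\operatorname{Wr}$ be the Wronskian with respect to $\vartheta$.

**Lemma 3.3.** *Take any list of sheets $j=1,\dots,n$, repetitions allowed, and any $\phi_j\in E_j\Bbbk[[w]]$. Then*
$$\operatorname{val}\frac{\operatorname{Wr}(\phi_1,\dots,\phi_n)}{E_1\cdots E_n}\ge\sum_{i<j}(1-c_{ij}).$$

*Proof.* By multilinearity we may take $\phi_j=E_jw^{k_j}$, with $k_i\ne k_j$ whenever $\Theta_i=\Theta_j$. Then $\sum k_j/r_j$ is at least the sum of $1-c_{ij}$ over the pairs with $\Theta_i=\Theta_j$.

Put $S_j=\vartheta\phi_j/\phi_j$, which is $\Theta_j$ plus a constant. It remains to show that $\operatorname{Wr}/\prod\phi_j$ has valuation at least $\sum_{i<j}\min(0,\operatorname{val}(S_i-S_j))$. This follows by induction from
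$$\operatorname{Wr}(\phi_1,\dots,\phi_n)=\phi_1\operatorname{Wr}\big((S_2-S_1)\phi_2,\dots,(S_n-S_1)\phi_n\big).$$
Indeed, each step changes the logarithmic derivatives only by terms of nonnegative valuation. ∎

### 3.3. Proof of Theorem 3.1

**Points outside $S$.** Over $a\notin S$, each unramified sheet gives one linear equation for the $Q_k$ with holomorphic coefficients. By Lemma 3.2, each turning point gives two. Modulo $\hbar$, the matrix of these equations is that of the map
$$\mathcal O_a[y]_{<d}\to\bigoplus_{x(p)=a}\mathcal O_{\Sigma,p}.$$
This map is bijective by (R1) and (R3). So the $Q_k$ are holomorphic at $a$.

**Points of $S$.** The series $\vartheta^k\psi_j/\psi_j$ have poles of order bounded uniformly in $\hbar$. The $\hbar^0$ term of $\operatorname{Wr}(\psi_1,\dots,\psi_d)/\prod\psi_j$ is a Vandermonde determinant. By (R3) its valuation is exactly $\sum_{i<j}(1-c_{ij})$. By Lemma 3.3, the whole series is therefore a power of $\xi$ times a unit of $\mathbb C[[\xi^{1/M},\hbar]]$, for a suitable integer $M$.

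Cramer's rule now shows that all the $\hbar$-coefficients of the $Q_k$ lie in one finite-dimensional space $\mathcal V$ of rational functions with poles in $S$.

The operator $\phi\mapsto\operatorname{Wr}(\psi_1,\dots,\psi_d,\phi)/\operatorname{Wr}(\psi_1,\dots,\psi_d)$ equals $(\xi\,dx/d\xi)^d\hat H$. Apply Lemma 3.3 to it with $\phi=E_iw^k$, where sheet $i$ passes through $p$. Since $1-c_{ij}=\operatorname{val}\big((y_i-y_j)\,\xi\,dx/d\xi\big)$ for $j\ne i$, and $1-c_{ii}=\operatorname{val}w$, we obtain
$$\operatorname{ord}_w\big(E_i^{-1}\hat H(E_iw^k)\big)\ge\operatorname{ord}_p\big(H_y\,dw/dx\big)\qquad(k\ge0).\tag{3.1}$$

**Rationality in $\hbar$.** The conditions (3.1) are linear equations for $(Q_k)\in\mathcal V^d\otimes\Bbbk$, with coefficients in $\mathbb C[\hbar]$. It suffices to prove that their solution is unique.

Suppose that there are two solutions. Multiply their difference by a power of $\hbar$ to obtain an operator $L$ of order less than $d$, with nonzero classical limit $G(x,y)$. It also satisfies (3.1). Write $E_i^{-1}LE_i$ in powers of $\hbar\partial_w$. Taking $k=0,1,2,\dots$ in turn shows that each coefficient has order at least $\operatorname{ord}_p(H_y\,dw/dx)$. Setting $\hbar=0$, we see that $G\,dx/H_y$ is holomorphic at $p$.

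This form is also holomorphic on $\Sigma\setminus P$, where the curve is smooth. So it vanishes identically. Since $H$ is irreducible of degree $d$ in $y$, we get $G=0$, a contradiction. ∎

**Remark 3.4.** Suppose that two unramified sheets cross over a point $a\notin S$. The $\hbar^1$ term of $Q_{d-1}$ is minus the logarithmic derivative of the leading amplitude of the Wronskian, so it has a pole at $a$. Thus (i) fails at every such node. Part (iii) fails for the nodal cubic: that curve has no residues, while its free energies give a nontrivial Painlevé I $\tau$-function [IS].

## 4. The Voros coefficients and the free energy of a rigid curve

### 4.1. Relations between the Voros coefficients and the free energy

*Proof of Theorem 1.1 (ii).* At $z=p$ the divisor $D$ equals $e_p-\nu\in\widetilde T$. By (2.4),
$$V_{q,p}=\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\big(\partial^n_{e_p-\nu}-\partial^n_{e_q-\nu}\big)F_g .$$
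This is the Taylor expansion of the stated formula. ∎

### 4.2. The change of the free energy under the swap

Let $U$ be either $\Sigma$ or a finite union of disjoint discs. Suppose that $x,y$ are meromorphic near $\overline U$, and that $dx,dy$ have no zeros or poles on $\partial U$. Assume that every point of $U$ is of one of three kinds:

- *finite*: of type $(1,1)$, $(2,1)$ or $(1,2)$;
- *logarithmic*: of type $(\varepsilon,-\varepsilon)$, with sign $\varepsilon=\pm1$;
- of a type with $\rho+\rho'<0$.

A system is *adapted* to $(x,y)$ if it satisfies the recursion at the points of type $(2,1)$ and is holomorphic elsewhere. Let $\varpi$ be a form that is holomorphic at the finite points and has at most simple poles.

Define $\mathcal F_0$ and $\mathcal F_1$ by the right-hand sides of (2.5), with $\varpi$ in place of $\varpi_s$. Define $\mathcal F_g$ for $g\ge2$ by the formula for $F_g$. The sums run over the points of type $(2,1)$ in $U$. Finally put
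$$\eta_0=-\frac{\varpi^3}{dx\,dy},\qquad\eta_1=-A_1\varpi,\qquad\eta_g=\frac{C_g\,dx}{2-2g}\quad(g\ge2),$$
$$f_0(t,s)=\frac{s^3}t,\qquad f_1(t,s)=-\frac s{12t},\qquad f_g(t,s)=F^{\rm W}_g(t)\quad(g\ge2).$$

**Proposition 4.1.** *If $W$ is adapted to $(x,y)$, then $W^\vee$ is adapted to $(y,x)$, and*
$$\mathcal F_g(x,y,\varpi)-\mathcal F_g(y,x,-\varpi)=\frac1{2\pi i}\oint_{\partial U}\eta_g-\sum_{p\ \rm logarithmic}\varepsilon_p\,f_g\big(\operatorname*{Res}_p y\,dx,\ \operatorname*{Res}_p\varpi\big).\tag{4.1}$$

*Proof.* The first claim follows from Theorem 2.3 (b) and (c). For (4.1) we compute all the residues of $\eta_g$.

**Finite points.** Let $g\ge2$. At a zero of $dx$ the system $W^\vee$ is holomorphic. So Theorem 2.3 (a) and (2.7) give
$$\operatorname{Res}\Phi W_{g,1}=-\operatorname{Res}A_g\,y\,dx=\operatorname{Res}\big(A_g\,x\,dy+xyW_{g,1}\big)=\operatorname{Res}x\,(A_g\,dy-X_{g,1})=\operatorname{Res}C_g\,dx .$$
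At a zero of $dy$, both $W$ and $X_{g,1}$ are holomorphic. With $d\Phi^\vee=x\,dy$ we get
$$\operatorname{Res}\Phi^\vee W^\vee_{g,1}=-\operatorname{Res}A_g\,x\,dy=-\operatorname{Res}C_g\,dx .$$
For $g=1$ use Theorem 2.3 (a) and one integration by parts. For $g=0$ use the definition. In every case, the left side of (4.1) is the sum of the residues of $\eta_g$ at the finite points.

**Other points.** Let $p$ have type $(\rho,\rho')$ with $N=-\rho-\rho'\ge0$. Give a local coordinate $z$ and $dz$ weight $1$, and give $u$ weight $-\rho'$. Then $\partial_x$ lowers weight by at most $\rho$, and $\partial_y$ by at most $\rho'$. The series $\mathcal T$ has three kinds of terms.

- A term coming from $y$ and containing $\hbar^k$ has $k\ge2$ and weight at least $kN$.
- The same holds for a term coming from $\widetilde W_{0,2}$. The inequality is strict if $\rho=\pm1$, since $\widetilde W_{0,2}$ is then holomorphic.
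- A term coming from a stable $W_{g,n}$ and containing $u^k$ has weight at least $kN+1$.

A monomial of $e^{\mathcal T}$ of weight $\kappa$ contributes weight at least $\kappa-N$ to $A_g$, and at least $\kappa-2N$ to $C_g\,dx$.

For $g\ge2$, a monomial that contributes to $C_g$ contains $\hbar^{2g}$ and at least $u^3$. Its weight is at least $2N+1$ if it has a stable factor, and at least $4N$ otherwise. Likewise $\eta_0$ and $\eta_1$ have weight at least $N$. A form of positive weight has no residue. So only logarithmic points contribute, and only through the leading terms of $dx$ and $dy$.

We may therefore compute in the model $y=b+c/(x-a)$, where $\widetilde W_{0,2}$ and all stable $W_{g,n}$ vanish. The point is $x=a$ if $\varepsilon=1$, and $x=\infty$ if $\varepsilon=-1$. The residue of $y\,dx$ there is $t=\varepsilon c$. In this model
$$dx\,dy=-c\Big(\frac{dx}{x-a}\Big)^2,\qquad A_1=-\frac1{24}\partial_y^2\partial_xy=\frac1{12c}.$$
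Hence $\operatorname{Res}\eta_g=\varepsilon f_g$ for $g=0,1$.

For $g\ge2$, homogeneity gives $\eta_g=K_g\,c^{2-2g}\,dx/(x-a)$ with a universal constant $K_g$. To find it, apply what we have proved to $U=\Sigma$, $x=z$, $y=z+\lambda/z$, with all stable $W_{g,n}$ zero. The only logarithmic point is $z=0$, and the dual system is that of the Weber curve. Thus $K_g\lambda^{2-2g}=F_g^{\rm W}(\lambda)$. ∎

For $U=\Sigma$ and $g\ge2$, the residue expression with $C_g\,dx$ is Hock's formula [H, Theorem 1.1].

### 4.3. The concrete form of the free energy

We now prove Theorem 1.1 (iii), using the terminology of Appendix A. The difficulty is that the intermediate curves may have multiple turning points, or turning points at poles. We remove these by a local perturbation.

**Step 1: the chain.** Take $t\in T$ near $t^0$ such that, up to a factor, $\sum m_bt_b=0$ is the only rational linear relation among the $t_b$. This excludes countably many hyperplanes. The curve is then embedded and nonresonant. Proposition A.4 gives a chain $(x_i,y_i)$, $0\le i\le n$, of gauge steps and swaps, which starts at the curve and ends with $\deg x_n=1$.

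Define rational systems $W^{(i)}$ on $\Sigma$ as follows. The system $W^{(0)}$ is given by (2.3). A gauge step leaves the system unchanged, and a swap replaces it by its dual.

Fix $s\in T$ and a $\mathbb Q$-linear map $\delta:\mathbb C\to\mathbb C$ with $\delta(t_b)=s_b$. Put $\varpi_0=\varpi_s$. At a swap put $\varpi_{i+1}=-\varpi_i$. At a gauge step that subtracts $x_i^*\kappa$, subtract from $\varpi_i$ the pullback of the form with simple poles and residues $\delta(\operatorname{Res}\kappa)$. Near any point whose chart at stage $i$ has coordinate $w_i$ and residue $\tau_i$, induction shows that
$$\varpi_i-\delta(\tau_i)\,d\log w_i\quad\text{is holomorphic}.\tag{4.2}$$

**Step 2: the perturbation.** Let $U$ be a union of small discs $U_p$, centred at the points of $P$ and at all zeros and poles of all the $dx_i$ and $dy_i$.

By Lemma A.2, the charts at $p$ of all the stages are identified on a common bidisc $N_p$. All the $x_i$ and $y_i$ are meromorphic on $N_p$, each $w_i$ is a submersion, and the curve is an embedding $U_p\to N_p$.

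Perturb each of these embeddings by a small quadratic polynomial map, and let $\epsilon$ denote the perturbation. For generic $\epsilon$ and every $i$, the zeros of $dw_i$ on $U_p$ are simple and avoid $w_i=0$. This follows from Sard's theorem, since each failure is a condition of codimension two on 2-jets.

Define $W^{(0)}_\epsilon$ on $U$ by (2.3), using the perturbed germs at $R$ and the same $B$. Perturb $\varpi_0$ by keeping the holomorphic form in (4.2) fixed. Define the later stages by the rules of Step 1. Then (4.2) still holds. Near $\partial U$ everything depends continuously on $\epsilon$, including at $\epsilon=0$. For the systems, continuity across the diagonals follows from the maximum principle, since there are no poles there.

**Step 3: summation.** Let $\epsilon$ be generic. The turning points of stage $i$ are the zeros of $dw_i$.

A gauge step preserves the turning points, the local conjugation and the recursion kernel. It changes $\Phi$ and $\Lambda$ by holomorphic functions of $x$. It does not change the leading coefficients of $\varpi$ and $dx\,dy$ at a turning point. By (2.7), it preserves every $\mathcal F_g$.

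At a swap, Lemma A.2 and (4.2) show that Proposition 4.1 applies. A logarithmic block $b$ gives exactly $m_b$ logarithmic points, each with residue $t_b$. At the last stage there are no turning points, so $\mathcal F_g=0$.

Add the identities (4.1) and let $\epsilon\to0$. Each contour integral tends to the integral over $\partial U$ of a rational form with no poles outside $U$, so its limit is zero. We obtain
$$\partial_s^3F_0=\sum_\gamma\Omega(\gamma)\frac{\gamma(s)^3}{\gamma(t)},\qquad\partial_sF_1=-\sum_\gamma\frac{\Omega(\gamma)\gamma(s)}{12\gamma(t)},\qquad F_g=\sum_\gamma\Omega(\gamma)F_g^{\rm W}(\gamma(t))\quad(g\ge2),\tag{4.3}$$
where
$$\Omega=-\sum_{\rm swaps}\ \sum_{b\ \rm logarithmic}\varepsilon_b\,m_b\,[t_b].\tag{4.4}$$
Here each residue $t_b$ of an intermediate curve is viewed as an element of $\Gamma$, and $[\gamma]$ is the indicator function of $\pm\gamma$.

**Step 4: all parameters.** So far $\Omega$ may depend on $t$, but it has only countably many possible values. For each value, the identities (4.3), with denominators cleared, define an analytic subset of a ball around $t^0$ in $T$. A ball is not a countable union of proper analytic subsets. So one $\Omega$ works on the whole ball.

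For $t$ as in Step 1, the numbers $\gamma(t)^2$ are distinct. Hence the $F_g$ with $g\ge2$ determine $\Omega$, by a Vandermonde argument.

Finally, suppose that a primitive $\gamma_0\in\Gamma$ vanishes at $t^0$. Since $F_g$ is holomorphic there, $\sum_{k\ge1}\Omega(k\gamma_0)k^{2-2g}=0$ for all $g\ge2$. So every $\Omega(k\gamma_0)$ is zero. This proves (iii). ∎

**Remark 4.2.** For $g\ge2$, Steps 1–3 use (R1) only to make $W^{(0)}_\epsilon$ continuous in $\epsilon$. At a degenerate zero of $dw$ one can apply the recursion of [A2] to the pair $(w,v)$ and take $\Phi=\int v\,dw$. The residues in that recursion are contour integrals, so they are continuous in $\epsilon$. With this definition, the formula for $F_g$ in (4.3) holds for every nonresonant embedded curve.

### 4.4. The concrete form of the Voros coefficients

*Proof of Theorem 1.1 (iv).* The vectors $e_p-\nu$ and $e_q-\nu$ lie in $T$, so we may substitute (iii) into (ii). The term of $\gamma$ is a sum of $k_\gamma$ differences with step $\hbar$. To each of them apply the formula for the Weber curve [IKT1, §4]:
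$$\big[F^{\rm W}(\lambda+\hbar(1-X))-F^{\rm W}(\lambda-\hbar X)\big]_+=\sum_{m\ge1}\frac{B_{m+1}(X)}{m(m+1)}\Big(\frac\hbar\lambda\Big)^m,$$
with $\lambda=\gamma(t)$ and $X=\gamma(\nu-e_q)-j$. ∎

### 4.5. Fuchsian curves

Suppose that all poles of $\omega$ are simple. Order the blocks over each $a\in S$, and write $m_{aj}$ and $t_{aj}$ for their sizes and residues. As in [CB], take the star-shaped Dynkin diagram with central simple root $\alpha_0$ and legs $\alpha_{a1},\alpha_{a2},\dots$. Put
$$\alpha=d\,\alpha_0+\sum_{a,j}\Big(\sum_{i>j}m_{ai}\Big)\alpha_{aj},\qquad\lambda(\alpha_0)=\sum_at_{a1},\qquad\lambda(\alpha_{aj})=t_{a,j+1}-t_{aj}.$$
Extend $\lambda$ linearly. Then $\lambda(\alpha)=0$.

**Theorem 4.3.** *The vector $\alpha$ is a positive real root. Let $\mathcal N(\alpha)$ be the finite set of positive real roots $\beta\ne\alpha$ that the reflection $s_\alpha$ makes negative. Then*
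$$\Omega=\frac12\sum_{\beta\in\mathcal N(\alpha)}(\alpha,\beta)\,[\lambda(\beta)]-\sum_a\sum_{i<j}m_{aj}\,[t_{aj}-t_{ai}].\tag{4.5}$$

*Proof.* Take $t$ as in Step 1, and allow blocks of size zero as labels. Let $\Xi(\alpha,\lambda)$ be the first term on the right of (4.5).

Let $\alpha_i$ be a simple root and let $\alpha\neq\alpha_i$ be a positive real root. If $(\alpha,\alpha_i)>0$, then $s_\alpha=s_i\,s_{s_i\alpha}\,s_i$ is a length-additive product. Therefore
$$\mathcal N(\alpha)=s_i\mathcal N(s_i\alpha)\sqcup\{\alpha_i,-s_\alpha\alpha_i\}.$$
If $(\alpha,\alpha_i)=0$, then $s_i$ preserves $\mathcal N(\alpha)$. The case $(\alpha,\alpha_i)<0$ follows by exchanging $\alpha$ and $s_i\alpha$. So in all cases
$$\Xi(\alpha,\lambda)-\Xi(s_i\alpha,\lambda\circ s_i)=(\alpha,\alpha_i)\,[\lambda(\alpha_i)].\tag{4.6}$$

The reflection in $\alpha_{aj}$ exchanges two adjacent blocks, and $(\alpha,\alpha_{aj})=m_{a,j+1}-m_{aj}$. By (4.6), the right side of (4.5) does not depend on the ordering.

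Put a largest block first in each fibre, and apply Case I of Proposition A.4 with $\mu=\lambda(\alpha_0)$. The new degree is $d'=d-(\alpha,\alpha_0)$. For $j\ge2$ the sizes $m_{aj}$ are unchanged, and $t_{aj}-t_{a1}$ increases by $\mu$. The new fibre over $\infty$ is a single block with residue $-\mu$. Thus $(\alpha,\lambda)$ is replaced by $(s_0\alpha,\lambda\circ s_0)$. The two swaps contribute
$$(d-d')[\mu]-\sum_a\sum_{j\ge2}m_{aj}\big([t_{aj}-t_{a1}]-[t_{aj}-t_{a1}+\mu]\big)$$
to (4.4). By (4.6), this is also the change in the right side of (4.5).

The process ends with $\alpha=\alpha_0$, where both sides vanish. In particular $\alpha$ is a real root, so the use of (4.6) was justified. ∎

For example, the curve $\prod_{i=1}^d(xy-a_i)=x\prod_{j=1}^d(xy+b_j)$ of the generalized hypergeometric equation has
$$\Omega=\sum_{i,j}[a_i+b_j]-\sum_{i<j}\big([a_i-a_j]+[b_i-b_j]\big)-\Big[\sum_i(a_i+b_i)\Big].$$
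For $d=2$ these are the seven terms in the free energy of the Gauss curve [IKT2].

### 4.6. Turning points of simple-pole type

**Theorem 4.4.** *Theorem 1.1 remains true if (R2) fails at some points $p$ where $r_p=2$ and $\omega$ is holomorphic and nonzero, provided that every other point of the fibre of $p$ is a pole of $\omega$. Such points are counted in $R$ instead of $P$.*

*Proof.* Reglue the cover near each such $p$ so that $\xi=\zeta^2-\epsilon^2$, with one parameter $\epsilon$ for each point. Require
$$\omega=\frac{2\epsilon^2h}{\zeta^2-\epsilon^2}\,d\zeta+\omega',$$
where $\omega'$ is holomorphic near $p$ and equals $2h\,d\zeta$ at $\zeta=0$.

At $\epsilon=0$ the form $\omega$ does not depend on the new unknown $h$. So the Jacobian in Lemma 2.2 is block triangular and still invertible, and we get a family holomorphic in $(t,\epsilon)$.

For $\epsilon\ne0$, the point $p$ splits into a turning point and two simple poles with residues $\pm\tau$, where $\tau=\epsilon h$. The discriminant count in Lemma A.1 is unchanged, since the two sheets contribute $2$ both before and after the splitting. So the new curve is rigid for $t\in T$. Put $\nu=0$ at the new poles.

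Near $p$, the form $\omega(z)-\omega(\bar z)$ is a unit times $\zeta^2d\zeta/(\zeta^2-\epsilon^2)$. By (2.3), all $W_{g,n}$ are holomorphic in $\epsilon$.

The pole orders of the $Q_k$ are bounded independently of $\epsilon$. So are their degrees in $\hbar$, by Cramer's rule applied to (3.1). Hence (i) passes to the limit.

Let $g\ge2$, and let $G$ be a rational primitive of $W_{g,1}$. By the residue theorem, $(2-2g)F_g$ is the sum of the residues of $G\omega$ at the poles of $\omega$. By (2.4), the new poles contribute $\sum\tau\partial_\tau F_g$. The other poles contribute continuously in $\epsilon$. So the free energy of the original curve is
$$\lim_{\tau\to0}\Big(F_g-\frac1{2-2g}\sum\tau\partial_\tau F_g\Big).$$

Since $\partial_sF_g=\int_sW_{g,1}$ is holomorphic at $\tau=0$, formula (2.4), and hence (ii), passes to the limit. In (4.3), the terms whose $\gamma$ involves only the $\tau$'s drop out. The other terms converge for generic $t$. This gives (iii), with the last assertions proved as in Step 4, and (iv) follows. ∎

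## Appendix A. Reduction of rigid curves

### A.1. Charts

A *chart* is a triple $(a,r,\theta)$ with $\theta$ primitive, taken up to rotation of $w$. It carries coordinates $(w,v)$ defined by
$$\xi=w^r,\qquad y\,dx=\theta+v\,dw .$$
The chart is *ordinary* if $a\ne\infty$ and $\theta=0$. Otherwise it is *at infinity*.

Primitivity says exactly that $(w,v)\mapsto(x,y)$ is injective for bounded $v$ and small $w\ne0$. Regions of this kind in different charts have disjoint images.

Let $\mathbb C(x,y)=\mathbb C(z)$. The curve *lifts* if each point $p\in\Sigma$ has a chart in which $w$ and $v$ are holomorphic at $p$, with $k_p:=\operatorname{ord}_pw\ge1$. A block is now the set of points with a given chart. We put $m_b=\sum_{p\in b}k_p$ and $t_b=\operatorname{Res}\theta$. In (2.2), $r_i$ now denotes the index of the chart.

The curve is *embedded* if, in addition, $(w,v)$ is an immersion at each point and $v$ separates the points of each block. Rigid curves are embedded.

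**Lemma A.1.** *A curve that lifts satisfies $\sum_a\sum_{i,j}c_{ij}\ge2d^2-2$, with equality if and only if it is embedded.*

*Proof.* For a block $b$, put $\Delta_b=\sum_{i\ne j}\operatorname{ord}_w(v_i-v_j)$, summed over the $m_b$ branches $v_i(w)$. Then $\Delta_b\ge\sum_{p\in b}(k_p-1)$, with equality exactly when the curve is embedded along $b$.

The product $\prod_{i\ne j}(\omega_i-\omega_j)$ over the sheets is a section of $K_{\mathbb P^1}^{d(d-1)}$. Its order at $a$ is
$$-\sum_{i,j}c_{ij}+\sum_{b\text{ over }a}\big(m_b(r_b-1)+\Delta_b\big).$$
These orders add up to $-2d(d-1)$. By the Riemann–Hurwitz formula, $\sum_bm_b(r_b-1)+\sum_p(k_p-1)=2d-2$. The claim follows. ∎

A *gauge step* is either a Möbius transformation of $x$ that keeps $\omega$, or a replacement of $\omega$ by $\omega-x^*\kappa$ with $\kappa$ a rational form on $\mathbb P^1$. Gauge steps permute the charts by biholomorphic changes of coordinates. A *swap* is $(x,y)\mapsto(y,x)$. It clearly permutes the ordinary charts.

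Call a chart *exceptional* if $a=\infty$, $r=1$ and $\theta$ is a constant multiple of $dx$.

**Lemma A.2.** *A non-exceptional chart at infinity is also a chart at infinity for $(y,x)$, with the opposite residue. The change of coordinates is biholomorphic near $w=0$ and preserves $\{w=0\}$. Curves transversal to $w=0$ have a fixed type $(\rho,\rho')$ with $\rho+\rho'\le0$. Equality holds only for the logarithmic types.*

*Proof.* Write $x=a+w^\rho$ with $\rho=\pm r$, reading $a$ as $0$ when $\rho<0$. Let $b$ be the limit of $y$ at $w=0$ if it is finite, and $b=0$ otherwise. The chart is not exceptional, so $\theta-b\,dx\ne0$. Hence
$$y-b=g(w)+\rho^{-1}v\,w^{1-\rho},$$
where $g$ has order $\rho'\ne0$ and $N=-\rho-\rho'\ge0$. If $N=0$, then $\theta=b\,dx+t\,dw/w$, and primitivity forces $r=1$.

Define $w'$ by $w'^{\rho'}=y-b$. Inverting gives
$$w=\phi(w')+c\,v\,w'^{N+2}+O(w'^{N+3}),$$
with $c\ne0$ and $\phi$ independent of $v$. Therefore
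$$x\,dy=\theta'(w')+\big(c'v+c''+O(w')\big)\,dw',$$
where $c'\ne0$ and the polar part $\theta'$ is independent of $v$. This gives the change of coordinates. The injectivity criterion shows that $\theta'$ is primitive. The residues are opposite because $x\,dy+y\,dx$ is exact. ∎

### A.2. Nonresonance

Take a finite set $S\ni\infty$ containing the base points of all the charts at infinity that the curve meets. Call an embedded curve *nonresonant* if $(m_b)$ spans the space of rational vectors $(n_b)$, indexed by the blocks over $S$, such that
$$\sum_bn_bt_b=0\qquad\text{and}\qquad\sum_{b\text{ over }a}r_bn_b\ \text{ is independent of }a\in S.$$
This condition does not depend on $S$. Gauge steps preserve it, since subtracting $x^*\kappa$ changes $t_b$ by $-r_b\operatorname{Res}_a\kappa$.

**Lemma A.3.** *Let $(x,y)$ be embedded and nonresonant, with $y$ nonconstant. Suppose that every finite fibre of $x$ contains a point with an ordinary chart. Then the curve meets no exceptional chart, and $(y,x)$ is embedded and nonresonant.*

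*Proof.* Take a relation $\sum n_bt_b=0$ among the blocks at infinity. Extend $n$ to the ordinary blocks so that all fibre sums equal the one over $\infty$. Nonresonance then shows that $n$ is proportional to $m$.

An exceptional block has $t_b=0$, so it would be the only block at infinity. Then $y$ would have no poles, which is excluded.

By Lemma A.2, the curve $(y,x)$ is embedded, and it has the same blocks at infinity with opposite residues. Their only relation is $m$. The fibre sums then determine $n$ on the ordinary blocks, so $(y,x)$ is nonresonant. ∎

### A.3. The algorithm

The division into cases below follows Arinkin [Ar].

**Proposition A.4.** *An embedded nonresonant curve can be brought to degree one by gauge steps and by swaps to which Lemma A.3 applies. All residues along the way are integer combinations of the initial ones.*

*Proof.* It suffices to lower the degree when $d\ge2$. Note that $y$ is then nonconstant after any gauge step.

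Over each $a\in S$, select a sheet $i$ that minimizes $\sum_jc_{ij}$, and let $h_a$ be the minimum. Lemma A.1 gives
$$\sum_ah_a\le2d-2/d<2d.\tag{A.1}$$
Suppose that $a$ is finite and $r_i=1$. If we subtract from $\omega$ a form with the polar part of sheet $i$ at $a$, then the selected block becomes ordinary, and $y$ has exactly $h_a$ poles over $a$.

**Case I: all selected sheets have $r_i=1$.** Apply a Möbius transformation so that $\infty$ lies outside the original set $S$. Subtract the form $\kappa$ that has the selected polar parts and at most a simple pole at $\infty$. Let $\mu$ be the sum of the selected residues.

Now $y$ has degree $d^\vee=\sum h_a<2d$, and $y=-\mu/x+O(x^{-2})$ on every sheet over $\infty$. If $\mu=0$, then $y$ would have at least $2d$ zeros. So $\mu\ne0$.

Swap, replace $x$ by $x'=x+\mu/y$, and swap back. The function $x'$ is regular at the former poles of $x$. Its poles are the other $d^\vee-d$ zeros of $y$. It is nonconstant, since otherwise $y$ would have degree one, whereas $d^\vee\ge d\ge2$. Lemma A.3 therefore applies to both swaps, and $\deg x'=d^\vee-d<d$.

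**Case II: the sheet $i$ selected over some $a$ has $r_i\ge2$.** Let $\Theta$ be the sum of the terms of $\Theta_i$ with integer exponents. Put $\ell_j=-\operatorname{val}(\Theta_j-\Theta)$ and $\ell=\ell_i$. Then $\ell>0$, and its denominator $n\ge2$ divides $r_i$.

If $\ell_j\ne\ell$, then $c_{ij}=1+\max(\ell,\ell_j)$. On the sheets with $\ell_j=\ell$, monodromy multiplies the leading coefficient of $\Theta_j-\Theta$ by all $n$-th roots of unity. So at most a fraction $1/n$ of these sheets share it with sheet $i$. For those $c_{ij}\ge1-1/n$, and for the others $c_{ij}=1+\ell$. The mean of $c_{ij}$ over the sheets with $\ell_j=\ell$ is thus at least
$$\bar c=(1-1/n)(1+\ell+1/n).$$
Since $\bar c\le1+\ell$, we have $h_a\ge d\,\bar c$.

From $\ell\ge1/n$ we get $\bar c\ge1$. By (A.1), there is only one such $a$, and we may assume from the start that $a=\infty$. If $\ell\ge2+1/n$, then $\bar c\ge2$, which contradicts (A.1). So $\ell\le2-1/n$, and this gives $\bar c\ge\ell$. Altogether,
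$$h_\infty\ge\sum_j\max(1,\ell_j).$$

Subtract the form $\kappa$ that has the selected polar parts at the finite points, and whose polar part at $\infty$ agrees with $\Theta\,d\xi/\xi$ up to the residue. Then $y$ has at most $\sum_j\max(0,\ell_j-1)\le h_\infty-d$ poles over $\infty$. Hence $\deg y\le\sum h_a-d<d$, and one swap lowers the degree.

In both cases the residues of the subtracted forms are integer combinations of the $t_b$. ∎
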